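\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Small Nonlocal Drops by Reflection]
{The Shape of Small Nonlocal Liquid Drops: a Proof by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

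\begin{abstract}
We give a short proof of the theorem of Bessas, Novaga and Onoue that, for
small volumes, minimizers of the fractional perimeter plus a potential energy
are convex and nearly spherical. One reflection inequality replaces both the
quantitative isoperimetric inequality and the regularity theory of almost
minimizers. The proof also gives a better rate of convergence to the ball.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $N\geq2$, $s\in(0,1)$ and $m>0$. This note deals with the problem
\begin{equation}\label{eq:problem}
\min\Big\{P_s(E)+\int_E g(x)\dd x \;:\; |E|=m\Big\},
\qquad
P_s(E)\coloneqq\int_E\int_{E^c}\frac{\mathrm{d}x\dd y}{|x-y|^{N+s}},
\end{equation}
where $P_s$ is the fractional perimeter of Caffarelli, Roquejoffre and Savin
\cite{CRS} and the potential $g:\R^N\to\R$ is coercive and locally Lipschitz.

With a classical surface tension in place of $P_s$, this is the usual model for
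a drop or a crystal in an external field, and a question attributed to Almgren
asks whether convex potentials have convex minimizers. We refer to
\cite{McCann,DG} for the planar case and to \cite{BDG} for large volumes. For
small volumes, Figalli and Maggi \cite{FM} showed that, even if $g$ is not
convex, minimizers are uniformly close to the Wulff shape, and that they are
convex when the data are regular enough.

For Problem \eqref{eq:problem}, existence and partial regularity of minimizers
are due to Cesaroni and Novaga \cite{CN}. Bessas, Novaga and Onoue
\cite[Theorem 1.1]{BNO} then proved that small minimizers are convex and nearly
spherical. Their proof, the only one we know of, starts from the sharp
quantitative isoperimetric inequality of \cite{FFMMM} and upgrades $L^1$
closeness to uniform closeness through two integro-differential inequalities. It
then penalizes the volume constraint, applies the improvement of flatness for
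almost minimizers \cite{CG,FFMMM}, and concludes with the bootstrap theorem of
\cite{BFV}. We prove their theorem without these tools, in the following
stronger form.

\begin{theorem}\label{thm:main}
Let $s\in(0,1)$, and let $g$ satisfy \ref{H1}, \ref{H2} and the normalization
\eqref{eq:normal} of Section \ref{sec:notation}. There are positive constants
$m_0$ and $C$, depending only on $N$, $s$ and $g$, and $R_0$, depending only on
$g$, with the following property. Let $0<m<m_0$, let $E_m$ solve
\eqref{eq:problem}, and put $\sigma\coloneqq(m/|B_1|)^{1/N}$. Then, after a
modification on a null set:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E_m$ is bounded, its barycenter $x_m$ satisfies $|x_m|\le R_0$, and
$\dist(x_m,\{g=0\})\to0$ as $m\to0$, uniformly in the choice of $E_m$;
\item with $r_0\coloneqq Cm^{(1+s)/N}$, we have
$x_m+B_{\sigma(1-r_0)}\subset E_m\subset x_m+B_{\sigma(1+r_0)}$;
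\item $\partial E_m=\{x_m+\sigma\,r(\xi)\xi:\xi\in\partial B_1\}$ for a function
$r$ with $\|r-1\|_{C^{2,s}(\partial B_1)}\le Cm^{(1+s)/N}$, so that the rescaled
boundaries converge to $\partial B_1$ in $C^2$;
\item $E_m$ is convex.
\end{enumerate}
\end{theorem}

In \cite{BNO} the exponent in (ii) is the smaller number $s^2/(2N^2)$, and the
boundary is shown to be of class $C^{2,\alpha}$ for $\alpha<s$.

The idea is the following. Rescale the drop to a set $E$ of volume $|B_1|$ with
barycenter at the origin. The potential then has Lipschitz constant of order
$\eps=\sigma^{1+s}$. Given a hyperplane, let $\bar Z$ be the part of $E$ on the
far side from the origin whose mirror image $Z$ is not in $E$. Moving $\bar Z$
to $Z$ preserves the volume exactly. It costs at most $C\eps$ times the first
moment of $Z$ about the hyperplane. It lowers $P_s$ by at least a constant times
\emph{the same moment}, times the distance of the hyperplane from the origin. So
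$Z$ is negligible as soon as this distance exceeds $C\eps$. In formulas,
\begin{equation}\label{eq:intro}
|y|^2-|x|^2\le C\eps\,|y-x|\qquad\text{for all }y\in E,\ x\notin E.
\end{equation}
This one inequality says that $\partial E$ is a graph over the sphere with
Lipschitz norm $O(\eps)$. The Euler--Lagrange equation is then a small
perturbation of a linear equation with an explicit Green function, and two
difference quotients give the $C^{2,s}$ bound.

The closest earlier argument is that of Ciraolo, Figalli, Maggi and Novaga
\cite{CFMN}. By moving planes, they bound the $C^2$ distance of a set from a
ball linearly in terms of the Lipschitz constant of its fractional mean
curvature. The kernel inequality \eqref{eq:kernel} and the use of first moments
appear in their work. They assume, however, that the boundary is of class
$C^{2,\alpha}$ with $\alpha>s$, which is not available here. (For moving planes
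on measurable sets, with integrable kernels, see \cite{BF}.) The competitor
described above is the classical polarization \cite{BT,BS}, and the passage from
a reflection property to a Lipschitz graph in a thin annulus follows the idea of
$\rho$-reflection of Feldman and Kim \cite{FK}. What appears to be new is the
derivation of \eqref{eq:intro} from minimality alone, by cancelling the moment
of $Z$ and using the barycenter. The regularity of Lipschitz graphs with
prescribed fractional mean curvature is known in general from the work of Fall
\cite{Fall}. We do not use his theorem, since for small graphs a direct
perturbation argument of Cordes--Nirenberg type is enough.

The paper is organized as follows. Section \ref{sec:notation} fixes the notation
and states the two classical facts that we quote. In Section \ref{sec:prox} we
bound the diameter of minimizers and prove \eqref{eq:intro}, which gives (i) and
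(ii). In Section \ref{sec:reg} we prove (iii) and (iv).

\section{Notation and Setting}\label{sec:notation}

We write $B_\tau(x)$ for open balls, $B_\tau\coloneqq B_\tau(0)$,
$S\coloneqq\partial B_1$ and $n\coloneqq N-1$. For disjoint sets $E',E''$ let
\[
L(E',E'')\coloneqq\int_{E'}\int_{E''}K(x-y)\dd x\dd y,
\qquad K(z)\coloneqq|z|^{-N-s}.
\]
Thus $P_s(E)=L(E,E^c)$ and
\begin{equation}\label{eq:split}
P_s(E')+P_s(E'')=P_s(E'\cup E'')+2L(E',E'').
\end{equation}
The assumptions on the potential are:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $g(x)\to+\infty$ as $|x|\to\infty$;
\item\label{H2} $g$ is locally Lipschitz.
\end{enumerate}
As in \cite{BNO}, after a translation and the addition of a constant we assume
\begin{equation}\label{eq:normal}
\min g=g(0)=0.
\end{equation}
We put $R_0\coloneqq\max\{|x|:g(x)\le1\}$ and $\eps\coloneqq\sigma^{1+s}$. The
positive constants $C$ and $c$ may change from line to line and depend only on
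$N$, $s$ and $g$. We always assume that $m$ is below a threshold with the same
dependence, which we lower finitely many times.

Let $E_m$ be a minimizer. For any $p\in\R^N$, the rescaled set and potential
\begin{equation}\label{eq:rescale}
E\coloneqq\frac{E_m-p}{\sigma},\qquad G(x)\coloneqq\sigma^sg(p+\sigma x)
\end{equation}
satisfy $|E|=|B_1|$ and
\begin{equation}\label{eq:min}
P_s(E)+\int_EG\le P_s(F)+\int_FG\qquad\text{whenever }|F|=|B_1|.
\end{equation}

The first fact that we quote is the fractional isoperimetric inequality
\cite{FS}: if $|F|<\infty$, then
\begin{equation}\label{eq:iso}
P_s(F)\ge P_s(B_1)\big(|F|/|B_1|\big)^{\theta},
\qquad\theta\coloneqq1-\tfrac sN.
\end{equation}

The second is a pair of instances of the Funk--Hecke formula. Let
\[
\beta\coloneqq\frac{1+s}2,\qquad
\gamma_k\coloneqq\frac{\Gamma(k+\frac n2+\beta)}{\Gamma(k+\frac n2-\beta)}
\quad(k=0,1,2,\dots).
\]
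These numbers are finite and nonzero, because $\frac n2-\beta$ is not an
integer. There are nonzero constants $c_1,c_2$, depending only on $N$ and $s$,
such that for every spherical harmonic $Y$ of degree $k$ and every $x\in S$
\begin{align}
2\,\mathrm{p.v.}\!\int_S\frac{Y(x)-Y(y)}{|x-y|^{n+2\beta}}\dd y
&=c_1(\gamma_k-\gamma_0)\,Y(x),\label{eq:FH1}\\
\int_S|x-y|^{2\beta-n}\,Y(y)\dd y&=\frac{c_2}{\gamma_k}\,Y(x).\label{eq:FH2}
\end{align}
For \eqref{eq:FH1} see \cite[Lemma 6.26]{Samko} or \cite[Section 2]{FFMMM}. For
\eqref{eq:FH2} see \cite[Chapter 6]{Samko} or \cite{FL}. There
$c_2=4^\beta\pi^{n/2}\Gamma(\beta)/\Gamma(\frac n2-\beta)$, and both sides are
analytic in $\beta>0$, so the formula also holds when $2\beta>n$, that is, when
$N=2$.

\section{Reflections and Proximity to the Unit Ball}\label{sec:prox}

We first need a rough bound on the diameter. It follows from a version of the
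usual truncation argument \cite{FM,DNRV,CN,BNO} in which the truncated part need
not be small.

\begin{proposition}[Confinement]\label{prop:conf}
There is $R_1=R_1(N,s,g)\ge2$ such that, up to a null set,
$E_m\subset B_{R_1\sigma}(x_m)$. Moreover, $g(x_m)\le C\sigma$.
\end{proposition}

\begin{proof}
\textbf{Step 1: choice of a base point.} Compare $E_m$ with $B_\sigma$, on which
$g\le C\sigma$. Since $g\ge0$ and $P_s(E_m)\ge P_s(B_\sigma)$, we get
\begin{equation}\label{eq:ballcomp}
P_s(E_m)\le\sigma^{N-s}\big(P_s(B_1)+C\eps\big),\qquad\int_{E_m}g\le C\sigma m.
\end{equation}
If $E_m$ filled at most half of every ball of radius $\delta\sigma$, then
\[
P_s(E_m)\ge(\delta\sigma)^{-N-s}\int_{E_m}|B_{\delta\sigma}(x)\setminus E_m|\dd x
\ge\tfrac12|B_1|^2\delta^{-s}\sigma^{N-s},
\]
which contradicts \eqref{eq:ballcomp} for a small fixed $\delta\in(0,1)$. So
$E_m$ fills at least half of some ball of radius $\delta\sigma$. By
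\eqref{eq:ballcomp}, this ball contains a point $p$ with $g(p)\le C\sigma$, and
in particular $|p|\le R_0$. Define $E$ and $G$ by \eqref{eq:rescale} with this
$p$. Then
\[
v(\tau)\coloneqq\frac{|E\setminus B_\tau|}{|B_1|}\le1-\frac{\delta^N}2
\qquad\text{for all }\tau\ge2.
\]

\textbf{Step 2: truncation.} Let $2\le\tau\le1/\sigma$, and write $v=v(\tau)$,
$E'=E\cap B_\tau$, $E''=E\setminus B_\tau$ and $\lambda=(1-v)^{-1/N}$. Then
$|\lambda E'|=|B_1|$ and $0\le\lambda-1\le\lambda^N-1\le Cv$. For $x\in E'$ we
have $|\sigma x|\le1$, so \ref{H2} gives
$\lambda^NG(\lambda x)-G(x)\le C\sigma^sv$. As $G\ge0$, testing \eqref{eq:min}
with $\lambda E'$ yields $P_s(E)\le\lambda^{N-s}P_s(E')+C\sigma^sv$, and hence
\[
P_s(E')\ge(1-v)P_s(E)-C\sigma^sv.
\]
We insert this in \eqref{eq:split}, and use \eqref{eq:iso} for $E''$ and
\eqref{eq:ballcomp} for $E$:
\begin{equation}\label{eq:trunc}
2L(E',E'')\ge P_s(B_1)(v^\theta-v)-C\sigma^sv\ge c\,v^\theta.
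\end{equation}
The last inequality holds because $v$ stays away from $1$ and $\sigma$ is small.

\textbf{Step 3: integration.} Two points $x,y$ are separated by $\partial B_\tau$
only for $\tau$ in an interval of length at most $|x-y|$. Integrating
\eqref{eq:trunc}, we therefore find, for $2\le a\le1/\sigma$,
\[
U(a)\coloneqq\int_a^{1/\sigma}v(\tau)^\theta\dd\tau
\le C\int_{E\setminus B_a}\int_E|x-y|^{1-N-s}\dd y\dd x\le Cv(a),
\]
since the inner integral is at most $\int_{B_1}|y|^{1-N-s}\dd y+|E|$. Thus
$U(2)\le C$ and $U'=-v^\theta\le-cU^\theta$, so $(U^{1-\theta})'\le-c$ wherever
$U>0$. Hence there is a constant $a_*\ge2$ such that $U(a_*)=0$ as soon as
$1/\sigma>a_*$. Then $v(a_*)=0$, that is, $E_m\subset B_{a_*\sigma}(p)$ up to a
null set. In particular $|x_m-p|\le a_*\sigma$, and both claims follow with
$R_1=2a_*$.
\end{proof}

From now on $E$ and $G$ are given by \eqref{eq:rescale} with $p=x_m$, and we
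replace $E$ by the set of its points of density one. Since $g(x_m)\le1$ gives
$|x_m|\le R_0$, we have
\begin{equation}\label{eq:setup}
E\subset B_{R_1},\qquad\int_Ex\dd x=0,\qquad\Lip(G;B_{R_1})\le C\eps.
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}[Reflection Inequality]\label{lem:refl}
There is $\rho\in(0,C\eps]$ such that
\begin{equation}\label{eq:refl}
|y|^2-|x|^2\le2\rho\,|y-x|\qquad\text{for all }y\in E,\ x\notin E.
\end{equation}
\end{lemma}

\begin{proof}
Fix $y_0\in E$ and $x_0\notin E$ with $|y_0|>|x_0|$, and set
\[
e\coloneqq\frac{y_0-x_0}{|y_0-x_0|},\qquad
t\coloneqq\frac{|y_0|^2-|x_0|^2}{2|y_0-x_0|}>0,\qquad
d(x)\coloneqq t-x\cdot e.
\]
We must show that $t\le C\eps$. The half-space $H\coloneqq\{d>0\}$ contains $0$
and $x_0$, and the reflection $\bar x\coloneqq x+2d(x)e$ across $\partial H$ maps
$x_0$ to $y_0$. Let
\[
X\coloneqq\{x\in H:x\in E,\ \bar x\notin E\},\qquad
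Z\coloneqq\{z\in H:z\notin E,\ \bar z\in E\},
\]
and let $\bar X,\bar Z$ be their mirror images. We have $|Z|>0$. Otherwise
$|E\cap B_\tau(x_0)|\ge|E\cap B_\tau(y_0)|$ for small $\tau$, and $x_0$ would be
a point of density one.

There are disjoint decompositions $E=\Sigma\cup X\cup\bar Z$ and
$E^c=\Sigma'\cup\bar X\cup Z$, where $\Sigma$ and $\Sigma'$ are invariant under
the reflection. The competitor $F\coloneqq\Sigma\cup X\cup Z$ has the same volume
as $E$, and $F^c=\Sigma'\cup\bar X\cup\bar Z$. Expand $L(E,E^c)$ and $L(F,F^c)$.
By symmetry the terms containing $\Sigma$ or $\Sigma'$ agree, and so do the terms
$L(X,\bar X)$ and $L(Z,\bar Z)$. What remains is
\[
P_s(E)-P_s(F)=2L(X,Z)-2L(X,\bar Z).
\]
For $x\in X$ and $z\in Z$ we have $|x-\bar z|^2=|x-z|^2+4d(x)d(z)$ and
$|x-\bar z|\le2R_1$. The mean value theorem gives
\begin{equation}\label{eq:kernel}
K(x-z)-K(x-\bar z)\ge c\,d(x)\,d(z).
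\end{equation}
Since $0\in H$, we also have $|z|\le|\bar z|<R_1$, so
$G(z)-G(\bar z)\le C\eps\,d(z)$ by \eqref{eq:setup}. Therefore \eqref{eq:min}
implies
\[
c\int_Xd\cdot\int_Zd\;\le\;P_s(E)-P_s(F)\;\le\;
\int_Z\big(G(z)-G(\bar z)\big)\dd z\;\le\;C\eps\int_Zd.
\]
Dividing by $\int_Zd\in(0,\infty)$, we get $\int_Xd\le C\eps$. Finally, the
barycenter of $E$ is the origin and $d$ is odd under the reflection, so
\[
t\,|B_1|=\int_Ed=\int_Xd-\int_Zd\le C\eps.\qedhere
\]
\end{proof}

\begin{theorem}[Minimizers are Small Lipschitz Graphs]\label{thm:lip}
Up to a null set,
\begin{equation}\label{eq:graph}
E=\{\tau\xi:\xi\in S,\ 0\le\tau<r(\xi)\},
\end{equation}
where $|r-1|\le2\rho$ and $\Lip(r;S)\le2\rho$.
\end{theorem}

\begin{proof}
We may assume $\rho\le1/8$. Since $|y-x|\le|y|+|x|$, inequality \eqref{eq:refl}
gives $\sup_E|y|\le\inf_{E^c}|x|+2\rho$. On the other hand
$\inf_{E^c}|x|\le1\le\sup_E|y|$, because $|E|=|B_1|$. Hence
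$B_{1-2\rho}\subset E\subset\overline{B_{1+2\rho}}$.

If $y\in E$ and $x\notin E$ lay on the same ray from the origin with $|y|>|x|$,
then \eqref{eq:refl} would give $|y|+|x|\le2\rho$, whereas $|x|\ge3/4$. So the
ray in each direction $\xi$ meets $E$ in an initial segment, whose length
$r(\xi)$ satisfies $|r(\xi)-1|\le2\rho$. If $r(\xi)\ge r(\xi')$, let
$y\to r(\xi)\xi$ and $x\to r(\xi')\xi'$ in \eqref{eq:refl} to get
\[
\tfrac32\big(r(\xi)-r(\xi')\big)\le r(\xi)^2-r(\xi')^2
\le2\rho\big(r(\xi)-r(\xi')+\tfrac54|\xi-\xi'|\big).
\]
As $2\rho\le1/4$, this gives $r(\xi)-r(\xi')\le2\rho|\xi-\xi'|$.
\end{proof}

\section{Higher Regularity and Convexity}\label{sec:reg}

We now take \eqref{eq:graph} as the representative of $E$. This section is
devoted to the following estimate, from which Theorem \ref{thm:main} is deduced
at the end.

\begin{proposition}\label{prop:reg}
The function $r$ of Theorem \ref{thm:lip} satisfies
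$\|r-1\|_{C^{2,s}(S)}\le C\eps$.
\end{proposition}

Double integrals are over $S\times S$. For $x,y\in S$ and $w:S\to\R$ we write
\[
\ell\coloneqq|x-y|,\quad
\mathrm{d}\mu\coloneqq\frac{\mathrm{d}x\dd y}{\ell^{\,n+2\beta-2}},\quad
Dw\coloneqq\frac{w(x)-w(y)}{\ell},\quad
Jw\coloneqq\big(Dw,w(x),w(y)\big).
\]
Note that $n+2\beta=N+s$. The norm of $C^{0,\beta}(S)$ is denoted by
$\|\cdot\|_\beta$, so that $|Jw|\le C\|w\|_\beta\,\ell^{\beta-1}$. The measure
$\mu$ is finite and rotation invariant, and $\ell^{\beta-1}\in L^1(\mu)$ because
$\beta<1$. Hence, for $w\in C^{0,\beta}(S)$ and Lipschitz $\phi$, we can define
\[
\cB(w,\phi)\coloneqq\iint Dw\,D\phi\dd\mu+c_1\gamma_0\int_Sw\phi.
\]
By \eqref{eq:FH1}, $\cB(w,Y)=c_1\gamma_k\int_SwY$ for spherical harmonics $Y$ of
degree $k$. So \eqref{eq:FH2} says that $|x-y|^{2\beta-n}$ is, up to a factor,
the Green function of $\cB$. For a rotation $Q$ we put
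$\Delta_Qw\coloneqq w\circ Q-w$, and $|Q-I|$ is the operator norm.

We describe $E$ by $u\coloneqq(r^N-1)/N$, which makes the volume constraint
linear. By Theorem \ref{thm:lip}, $|Ju|\le C\eps$.

\begin{lemma}[Euler--Lagrange Equation]\label{lem:EL}
There are a smooth function $W$ on a neighborhood of $0\in\R^3$, depending only
on $N$ and $s$, with $\nabla^2W(0)=0$, and a function $f$ with
$\Lip(f;S)\le C\eps$, such that
\begin{equation}\label{eq:EL}
\cB(u,\phi)=\int_Sf\phi-\iint\nabla W(Ju)\cdot J\phi\dd\mu
\end{equation}
for every Lipschitz $\phi$ with $\int_S\phi=0$.
\end{lemma}

\begin{proof}
We compute $P_s$ in polar coordinates, as in \cite[Section 2]{FFMMM}. With
\[
\kappa(\tau,\tau')\coloneqq
\frac{(\tau\tau')^{n}}{((\tau-\tau')^2+\tau\tau'\ell^2)^{(N+s)/2}},
\qquad
I(a,b)\coloneqq\int_0^a\!\int_b^\infty\kappa\dd\tau'\dd\tau,
\]
we have $P_s(E)=\iint I(r(x),r(y))\dd x\dd y$. The symmetry of $\kappa$ gives
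\[
I(a,b)+I(b,a)=I(a,a)+I(b,b)+\int_a^b\!\!\int_a^b\kappa,
\]
and $\int_SI(a,a)\dd y=P_s(B_a)/|S|=c_3a^{N-s}$, where $c_3=P_s(B_1)/|S|$. Thus
\[
P_s(E)=c_3\int_Sr^{N-s}
+\frac12\iint\Big(\int_{r(y)}^{r(x)}\!\!\int_{r(y)}^{r(x)}\kappa\Big)\dd x\dd y.
\]
Let $\psi(\xi)\coloneqq(1+N\xi)^{1/N}$, so that $r=\psi(u)$. Write $\zeta=Ju$ and
$\xi_a=a\zeta_2+(1-a)\zeta_3$, and substitute $\tau=\psi(\xi_a)$,
$\tau'=\psi(\xi_b)$. Since $\tau^n\dd\tau=\ell\,\zeta_1\dd a$, the inner double
integral equals $\ell^{2-N-s}\zeta_1^2\,\Theta(\zeta)$, where
\[
\Theta(\zeta)\coloneqq\int_0^1\!\!\int_0^1
\Big[\zeta_1^2\Big(\int_b^a\psi'(\xi_t)\dd t\Big)^2+\psi(\xi_a)\psi(\xi_b)
\Big]^{-\frac{N+s}2}\dd a\dd b.
\]
The function $\Theta$ is smooth near $0$ and $\Theta(0)=1$. So
$W(\zeta)\coloneqq\frac12\zeta_1^2(\Theta(\zeta)-1)$ has $\nabla^2W(0)=0$, and
\begin{multline*}
P_s(E)+\int_EG=\iint\Big(\tfrac12(Du)^2+W(Ju)\Big)\dd\mu\\
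+\int_S\Big(c_3\psi(u(x))^{N-s}+\int_{-1/N}^{u(x)}G(\psi(\xi)x)\dd\xi\Big)\dd x.
\end{multline*}
The same formula holds for the set described by $u+h\phi$ when $|h|$ is small,
and this set has volume $|B_1|+\int_S(u+h\phi)=|E|$. We may differentiate at
$h=0$ under the integrals, since $\mu$ is finite and $Ju$, $J\phi$ are bounded.
By \eqref{eq:min} the derivative vanishes, which is \eqref{eq:EL} with
\[
f(x)\coloneqq c_1\gamma_0u(x)-(N-s)c_3\,r(x)^{-s}-G(r(x)x).
\]
The bound on $\Lip(f;S)$ follows from Theorem \ref{thm:lip} and
\eqref{eq:setup}.
\end{proof}

We need only one linear estimate.

\begin{lemma}[Linear Estimate]\label{lem:lin}
Let $w\in C^{0,\beta}(S)$ and $b\in L^\infty(S)$, let $Q$ be a rotation, and let
$q:S\times S\to\R^3$ be measurable with $|q|\le M\ell^{\beta-1}$. Suppose that
\[
\cB(w,\phi)=\int_S(\Delta_Qb)\,\phi-\iint q\cdot J\phi\dd\mu
\qquad\text{for all Lipschitz }\phi.
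\]
Then $\|w\|_\beta\le CM'$, where
$M'\coloneqq M+\min\{\|\Delta_Qb\|_\infty,\ |Q-I|^\beta\|b\|_\infty\}$.
\end{lemma}

\begin{proof}
For $0<t\le4$, call $\phi:S\to\R$ a \emph{$t$-bump} if it vanishes outside a ball
of radius $t$, and $|\phi|\le t^{-n}$, $\Lip(\phi;S)\le t^{-n-1}$. For such a
function $|J\phi|\le Ct^{-n}\min\{1/t,1/\ell\}$, and $J\phi=0$ unless $x$ or $y$
lies in that ball. Hence
\[
\iint\ell^{\beta-1}|J\phi|\dd\mu
\le C\int_0^\infty\min\{1/t,1/\ell\}\,\ell^{-\beta}\dd\ell\le Ct^{-\beta}.
\]
Moreover $\|\phi\|_{L^1}\le C\le Ct^{-\beta}$ and
$\|\Delta_{Q^{-1}}\phi\|_{L^1}\le C\min\{1,|Q-I|/t\}\le C|Q-I|^\beta t^{-\beta}$.
Since $\int_S(\Delta_Qb)\phi=\int_Sb\,\Delta_{Q^{-1}}\phi$, we conclude that
\begin{equation}\label{eq:bump}
|\cB(w,\phi)|\le CM't^{-\beta}\qquad\text{for every $t$-bump }\phi.
\end{equation}

Now we cut the Green function into bumps. Choose $\eta\in C_c^\infty((\frac14,1))$
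with $\sum_{j\ge-2}\eta(2^j\ell)=1$ for $0<\ell\le2$. For $z\in\R^N$ and $j\ge-2$
set
\[
\Phi_j(z,x)\coloneqq\eta(2^j|x-z|)\,|x-z|^{2\beta-n},\qquad
w_j(z)\coloneqq\cB\big(w,\Phi_j(z,\cdot)\big).
\]
With $t=2^{-j}$, the functions $t^{-2\beta}\Phi_j(z,\cdot)$ and
$t^{1-2\beta}\partial_{z_i}\Phi_j(z,\cdot)$ are bounded multiples of $t$-bumps.
By \eqref{eq:bump}, $|w_j|\le CM'2^{-j\beta}$ and
$|\nabla w_j|\le CM'2^{j(1-\beta)}$. So $\tilde w\coloneqq\sum_jw_j$ converges
uniformly, $|\tilde w|\le CM'$, and
\[
|\tilde w(z)-\tilde w(z')|
\le CM'\sum_j2^{-j\beta}\min\{1,2^j|z-z'|\}\le CM'|z-z'|^\beta.
\]
It remains to identify $\tilde w$ on $S$. Let $Y$ be a spherical harmonic of
degree $k$. As $\Phi_j$ depends only on $|x-z|$, we have
$\int_S\Phi_j(z,\cdot)Y(z)\dd z=\lambda_jY$ for some numbers $\lambda_j$, and
$\sum_j\lambda_j=c_2/\gamma_k$ by \eqref{eq:FH2}. Therefore
\[
\int_S\tilde w\,Y=\sum_j\lambda_j\,\cB(w,Y)=c_1c_2\int_SwY.
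\]
This holds for all $Y$, so $\tilde w=c_1c_2w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
It is enough to show that $\|u\|_{C^{2,s}}\le C\eps$. Below, $A$ and $A'$ are
antisymmetric matrices of norm at most one, so that $|e^{hA}-I|\le|h|$, and
$\partial_A$ is the derivative along the vector field $x\mapsto Ax$. These fields
span every tangent space of $S$. All the vectors $J(u\circ Q)$ take values in a
ball of radius $C\eps$, on which $|\nabla^2W|\le C\eps$ and $|\nabla^3W|\le C$.

\textbf{Step 1: first differences.} For any Lipschitz $\phi$, the function
$\Delta_{Q^{-1}}\phi$ has zero mean. Using it in \eqref{eq:EL}, we get by
rotation invariance
\begin{equation}\label{eq:diff1}
\cB(\Delta_Qu,\phi)=\int_S(\Delta_Qf)\,\phi
-\iint\big[\nabla W(J(u\circ Q))-\nabla W(Ju)\big]\cdot J\phi\dd\mu.
\end{equation}
The bracket is bounded by $C\eps\|\Delta_Qu\|_\beta\,\ell^{\beta-1}$, and
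$\|\Delta_Qf\|_\infty\le C\eps|Q-I|$. Lemma \ref{lem:lin} gives
\[
\|\Delta_Qu\|_\beta\le C\eps\|\Delta_Qu\|_\beta+C\eps|Q-I|.
\]
The left-hand side is finite because $u$ is Lipschitz, so for small $\eps$ we
obtain $\|\Delta_Qu\|_\beta\le C\eps|Q-I|$. By the Arzel\`a--Ascoli theorem, the
quotients $h^{-1}\Delta_{e^{hA}}u$ converge uniformly, as $h\to0$, to the weak
derivative $v\coloneqq\partial_Au$, and $\|v\|_\beta\le C\eps$. Hence
$\|u\|_{C^{1,\beta}}\le C\eps$, and consequently
\begin{equation}\label{eq:C1diff}
|J\Delta_Qu|\le C\|\Delta_Qu\|_{C^1}\le C\eps|Q-I|^\beta.
\end{equation}

\textbf{Step 2: second differences.} Take $Q=e^{hA}$ in \eqref{eq:diff1}, divide
by $h$ and let $h\to0$. The quotients of $f$ converge weakly$^*$ to
$\partial_Af$, with $\|\partial_Af\|_\infty\le C\eps$, and the integrands of the
double integrals are dominated by a multiple of $\ell^{\beta-1}$. So
\[
\cB(v,\phi)=\int_S(\partial_Af)\,\phi-\iint\nabla^2W(Ju)Jv\cdot J\phi\dd\mu.
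\]
Replacing $\phi$ by $\Delta_{Q^{-1}}\phi$ once more, for an arbitrary rotation
$Q$, we see that $w=\Delta_Qv$ satisfies the equation of Lemma \ref{lem:lin} with
$b=\partial_Af$ and
\[
q=\nabla^2W(J(u\circ Q))\,J\Delta_Qv
+\big[\nabla^2W(J(u\circ Q))-\nabla^2W(Ju)\big]Jv.
\]
By \eqref{eq:C1diff},
$|q|\le C\eps\big(\|\Delta_Qv\|_\beta+|Q-I|^\beta\big)\ell^{\beta-1}$. Since
$\|\Delta_Qv\|_\beta$ is finite by Step 1, we can absorb as before:
\begin{equation}\label{eq:diff2}
\|\Delta_Qv\|_\beta\le C\eps|Q-I|^\beta.
\end{equation}

\textbf{Step 3: conclusion.} As $2\beta=1+s$, estimate \eqref{eq:diff2} implies
$v\in C^{1,s}$ by a classical dyadic argument (compare \cite[Lemma 5.6]{CC}),
which we recall. For $0<h\le2$ let $Q=e^{hA'}$ and
$v_h\coloneqq h^{-1}\Delta_Qv$. Then $\|v_h\|_\beta\le C\eps h^{\beta-1}$ and
$v_{2h}-v_h=\frac12\Delta_Qv_h$, so
\[
\|v_{2h}-v_h\|_\infty\le C\eps h^{2\beta-1}=C\eps h^s.
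\]
Thus $v_{2^{-i}h}$ converges uniformly as $i\to\infty$, necessarily to the weak
derivative $\partial_{A'}v$, and $\|\partial_{A'}v-v_h\|_\infty\le C\eps h^s$.
The choice $h=1$ gives $\|\partial_{A'}v\|_\infty\le C\eps$, and the choice
$h=|x-y|$ gives
\[
|\partial_{A'}v(x)-\partial_{A'}v(y)|\le C\eps h^s+\|v_h\|_\beta\,h^\beta
\le C\eps|x-y|^s.
\]
So $\|\partial_{A'}\partial_Au\|_{C^{0,s}}\le C\eps$ for all $A$ and $A'$, which
proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:conf}, $E_m$ is bounded and $g(x_m)\le C\sigma\le1$, so
$|x_m|\le R_0$. Since $g$ is continuous and coercive, the sets
$\{g\le C\sigma\}$ shrink to $\{g=0\}$ in the Hausdorff distance as $m\to0$. This
proves (i). As $\eps=(m/|B_1|)^{(1+s)/N}$, statements (ii) and (iii) are Theorem
\ref{thm:lip} and Proposition \ref{prop:reg}.

For (iv), let $\Psi(x)\coloneqq|x|^2/r(x/|x|)^2$ and $\Psi(0)\coloneqq0$. This
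function is $2$-homogeneous and of class $C^1$ on $\R^N$, and by Proposition
\ref{prop:reg} it satisfies $|\nabla^2\Psi-2I|\le C\eps$ away from the origin.
For small $m$ it is therefore convex, and so is $E=\{\Psi<1\}$.
\end{proof}

\begin{remark}
Section \ref{sec:prox} applies unchanged when $N=1$. It shows that $E_m$ is an
interval, so Theorem \ref{thm:main} holds in that case too. On the other hand,
Lemma \ref{lem:refl} relies on the interaction \eqref{eq:kernel} between the
possibly distant sets $X$ and $Z$, which the classical perimeter lacks. The
argument therefore does not give a new proof of the local results in \cite{FM}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BT} A.~Baernstein II and B.~A.~Taylor,
Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space,
\emph{Duke Math. J.} 43 (1976), 245--268.

\bibitem{BDG} I.~Bagagiolo, G.~De Philippis and M.~Goldman,
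Uniqueness and convexity of liquid drops in the large mass regime,
arXiv:2612.16779 (2026).

\bibitem{BFV} B.~Barrios, A.~Figalli and E.~Valdinoci,
Bootstrap regularity for integro-differential operators and its application to
nonlocal minimal surfaces,
\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 13 (2014), 609--639.

\bibitem{BNO} K.~Bessas, M.~Novaga and F.~Onoue,
On the shape of small liquid drops minimizing nonlocal energies,
\emph{ESAIM Control Optim. Calc. Var.} 29 (2023), Paper No.~86;
arXiv:2304.03255.

\bibitem{BS} F.~Brock and A.~Yu.~Solynin,
An approach to symmetrization via polarization,
\emph{Trans. Amer. Math. Soc.} 352 (2000), 1759--1796.

\bibitem{BF} D.~Bucur and I.~Fragal\`a,
Alexandrov theorem for general nonlocal curvatures: the geometric impact of the
kernel, arXiv:2202.03180 (2022).

\bibitem{CC} L.~Caffarelli and X.~Cabr\'e,
\emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.

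\bibitem{CRS} L.~Caffarelli, J.-M.~Roquejoffre and O.~Savin,
Nonlocal minimal surfaces,
\emph{Comm. Pure Appl. Math.} 63 (2010), 1111--1144.

\bibitem{CG} M.~C.~Caputo and N.~Guillen,
Regularity for non-local almost minimal boundaries and applications,
arXiv:1003.2470 (2010).

\bibitem{CN} A.~Cesaroni and M.~Novaga,
Volume constrained minimizers of the fractional perimeter with a potential
energy, \emph{Discrete Contin. Dyn. Syst. Ser. S} 10 (2017), 715--727.

\bibitem{CFMN} G.~Ciraolo, A.~Figalli, F.~Maggi and M.~Novaga,
Rigidity and sharp stability estimates for hypersurfaces with constant and
almost-constant nonlocal mean curvature,
\emph{J. Reine Angew. Math.} 741 (2018), 275--294.

\bibitem{DG} G.~De Philippis and M.~Goldman,
A two-point function approach to connectedness of drops in convex potentials,
\emph{Comm. Anal. Geom.} 30 (2022).

\bibitem{DNRV} A.~Di Castro, M.~Novaga, B.~Ruffini and E.~Valdinoci,
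Nonlocal quantitative isoperimetric inequalities,
\emph{Calc. Var. Partial Differential Equations} 54 (2015), 2421--2464.

\bibitem{Fall} M.~M.~Fall,
Regularity results for nonlocal equations and applications,
\emph{Calc. Var. Partial Differential Equations} 59 (2020); arXiv:1806.09139.

\bibitem{FK} W.~M.~Feldman and I.~C.~Kim,
Dynamic stability of equilibrium capillary drops,
\emph{Arch. Ration. Mech. Anal.} 211 (2014), 819--878.

\bibitem{FFMMM} A.~Figalli, N.~Fusco, F.~Maggi, V.~Millot and M.~Morini,
Isoperimetry and stability properties of balls with respect to nonlocal energies,
\emph{Comm. Math. Phys.} 336 (2015), 441--507.

\bibitem{FM} A.~Figalli and F.~Maggi,
On the shape of liquid drops and crystals in the small mass regime,
\emph{Arch. Ration. Mech. Anal.} 201 (2011), 143--207.

\bibitem{FL} R.~L.~Frank and E.~H.~Lieb,
A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev
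inequality, in \emph{Spectral Theory, Function Spaces and Inequalities},
Birkh\"auser, 2012, 55--67.

\bibitem{FS} R.~L.~Frank and R.~Seiringer,
Non-linear ground state representations and sharp Hardy inequalities,
\emph{J. Funct. Anal.} 255 (2008), 3407--3430.

\bibitem{McCann} R.~J.~McCann,
Equilibrium shapes for planar crystals in an external field,
\emph{Comm. Math. Phys.} 195 (1998), 699--723.

\bibitem{Samko} S.~G.~Samko,
\emph{Hypersingular Integrals and Their Applications}, Taylor \& Francis, 2002.

\end{thebibliography}

\end{document}
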